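# A short proof of the functional Minkowski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falah and Rotem characterized the pairs of measures that arise as the surface area measures of a log-concave function. We give a short proof of their full theorem. Necessity, existence and uniqueness are all derived from one elementary variation lemma for unbounded convex sets, together with the classical Brunn–Minkowski theorem. The argument proves a more general Minkowski theorem for non-centered measures on the sphere. It also gives short proofs of the two continuity theorems of Falah and Rotem.

## 1. Introduction

Let $\mathrm{LC}_n$ be the class of functions $f=e^{-\phi}$ such that $\phi:\mathbb R^n\to(-\infty,\infty]$ is convex and lower semicontinuous and $0<\int f<\infty$. Let $D$ be the closure of $\{f>0\}$, and let $N_D$ be its outer unit normal. The *surface area measures* of $f$ are the push-forwards
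$$
\mu_f=(\nabla\phi)_\#(f\,dx)\ \text{ on }\mathbb R^n,\qquad
\nu_f=(N_D)_\#\big(f\,\mathcal H^{n-1}|_{\partial D}\big)\ \text{ on }S^{n-1}.
$$

**Theorem A** (Falah–Rotem [FR, Theorem 1.5]). *Let $\mu$ and $\nu$ be finite Borel measures on $\mathbb R^n$ and $S^{n-1}$. There is $f\in\mathrm{LC}_n$ with $(\mu_f,\nu_f)=(\mu,\nu)$ if and only if*

1. *$\mu\neq0$;*
2. *$\mu$ has a finite first moment, and $\int x\,d\mu(x)+\int\theta\,d\nu(\theta)=0$;*
3. *$\mu$ and $\nu$ are not supported on a common hyperplane.*

*The function $f$ is unique up to translation.*

Under conditions 1 and 2, a hyperplane carrying both measures must contain the origin. So only linear hyperplanes matter in condition 3.

### Earlier work

Colesanti and Fragalà [CF] studied these measures and proved uniqueness under regularity assumptions. Cordero-Erausquin and Klartag [CK] proved the case $\nu=0$, and Santambrogio [Sa] reproved it by optimal transport. Rotem [R1, R2] established the general first variation formula for $\int f$, and uniqueness in general.

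To my knowledge, [FR] contains the only proof of the full theorem. It quotes uniqueness, finiteness of the measures and the first variation formula from [R1, R2], which use functions of bounded variation and coarea formulas. It finds a minimizer using compactness and duality theorems for epi-convergence. It then identifies $\mu_f$ and $\nu_f$ by two different variation lemmas. One is quoted from [R2], and the other combines the first variation formula with Matheron's theorem on Minkowski differences. The recent solution of an even, centro-sectional variant [BHL] also works with level sets and the coarea formula.

### What is new

Write points of $\mathbb R^{n+1}$ as $z=(x,t)$, let $t(z)$ be the last coordinate, and put $\mathbf e=(0,1)$. Define
$$
V(K)=\int_K e^{-t(z)}\,dz,\qquad
\mathcal K=\{K\subset\mathbb R^{n+1}\text{ closed and convex}:\ 0<V(K)<\infty\}.
$$
For $K\in\mathcal K$ with outer unit normal $N$, define a measure on $S^n$ by
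$$
\sigma_K=\frac1{V(K)}\,N_\#\big(e^{-t}\,\mathcal H^n|_{\partial K}\big).
$$
Note that $V(K+v)=e^{-t(v)}V(K)$ and $\sigma_{K+v}=\sigma_K$.

Call a finite Borel measure $m$ on $S^n$ *admissible* if $\int u\,dm(u)=-\mathbf e$ and $m$ is not concentrated on a great subsphere.

**Theorem B.** *The measures $\sigma_K$, $K\in\mathcal K$, are exactly the admissible measures, and $\sigma_K$ determines $K$ up to translation. If $\sigma_K$ is concentrated on $S^n_-=\{u\in S^n:t(u)\le0\}$, then $K$ is an epigraph.*

Theorem A is the case of measures on $S^n_-$. I have not found the statement for the whole sphere in the literature.

The main simplification is Lemma 1, a two-sided variation formula for every $K\in\mathcal K$ and every continuous perturbation of its support function. The perturbed set lies between two dilates of $K$. Its recession cone therefore does not move, and ordinary radial coordinates handle everything else. This lemma replaces the first variation formula, both variation lemmas and Matheron's theorem. It also gives finiteness of the measures, necessity, and the inequality behind uniqueness.

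Sections 2–5 prove Theorems A and B without using any result about log-concave functions. Section 6 is a supplement that proves the two continuity theorems of [FR].

### Borrowed ideas

Viewing $\int f$ as a weighted volume of the epigraph follows Ulivelli [U], who proved a variation lemma for functions with compact domain. The encoding of $(\mu_f,\nu_f)$ as one measure on a hemisphere is from [FR, §4], where it is used for continuity. The functional $F_m$ below is the geometric form of the one in [CK, FR], and Lemma 4 adapts [FR, Lemma 3.4]. Differentiating radial functions of Wulff shapes is the method of Huang, Lutwak, Yang and Zhang [HLYZ]; see [KL] for weighted convex bodies and [S2] for pseudo-cones. Deducing uniqueness from equality in the Prékopa–Leindler inequality follows [CF, CK].

## 2. Preliminaries

We write $B$ for the closed unit ball and $h_K(u)=\sup_{z\in K}\langle z,u\rangle\in(-\infty,\infty]$ for the support function. Functions on $S^n$ are identified with their positively 1-homogeneous extensions. A convex body is a compact convex set with interior points.

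Besides elementary convexity and measure theory, we use three textbook facts.

**(T1) Brunn–Minkowski** [S1, Theorem 7.1.1]. For convex bodies $X,Y\subset\mathbb R^n$ and $0<s<1$, we have $|(1-s)X+sY|\ge|X|^{1-s}|Y|^s$. Equality holds only if $X$ and $Y$ are translates.

**(T2) Integration on convex surfaces** [S1, §2.2], [EG, §3.3]. The boundary of a closed convex set with interior points is locally a Lipschitz graph, so the area formula applies to it. Almost every boundary point is *regular*, meaning that its outer unit normal is unique.

**(T3) Selection** [RW, Theorem 4.18]. Write $K_j\to K$ if every point of $K$ is a limit of points $z_j\in K_j$, and every cluster point of any sequence $z_j\in K_j$ lies in $K$. Every sequence of nonempty closed convex sets has a subsequence converging to a closed convex set, possibly empty.

Call a closed convex set $K$ *coercive* if, for some $a,b>0$,
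$$
t(z)\ge a|z|-b\qquad(z\in K).\tag{1}
$$
*The class $\mathcal K$ consists of the coercive sets with interior points.* Such sets clearly lie in $\mathcal K$, and every $K\in\mathcal K$ has interior points. Suppose $K\in\mathcal K$ is not coercive, and choose $z_j\in K$ with $t(z_j)<|z_j|/j-j$. Then $|z_j|\to\infty$, and a cluster point $v$ of $z_j/|z_j|$ satisfies $t(v)\le0$ and $K+\mathbb R_+v\subset K$. Sliding a ball in the direction $v$ gives $V(K)=\infty$, a contradiction.

Positive dilates and Minkowski sums of coercive sets are coercive. The sums are closed because, by (1), a bound on $z+z'$ gives bounds on $z$ and $z'$.

By Fatou's lemma, (T3) has the following consequence.

**(S)** *If the sets $K_j\in\mathcal K$ lie in a fixed $C\in\mathcal K$ and $\inf_jV(K_j)>0$, then along a subsequence $K_j\to K\in\mathcal K$ and $V(K)\ge\limsup V(K_j)$.*

Indeed, a convergent subsequence satisfies $\limsup\mathbf 1_{K_j}\le\mathbf 1_K$, and all these indicators are at most $\mathbf 1_C$.

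### Radial coordinates

Let $K\in\mathcal K$ with $0\in\operatorname{int}K$. The polar set $K^\circ=\{w:h_K(w)\le1\}$ is compact, even when $K$ is unbounded. The gauge
$$
p(z)=\max_{w\in K^\circ}\langle z,w\rangle
$$
satisfies $K=\{p\le1\}$ and $\partial K=\{p=1\}$. At a point $y\in\partial K$, every maximizer $w$ is an outer normal. So if $y$ is regular, the only maximizer is
$$
w(y)=\frac{N(y)}{\langle y,N(y)\rangle}.
$$

The map $(r,y)\mapsto ry$ is a locally Lipschitz bijection from $(0,\infty)\times\partial K$ onto $\{p>0\}$, with Jacobian $r^n\langle y,N(y)\rangle$. Put $d\kappa=\langle y,N(y)\rangle\,d\mathcal H^n(y)$. For nonnegative or integrable Borel functions $\Phi$, the area formula gives
$$
\int_{\{p>0\}}\Phi(z)\,dz=\int_{\partial K}\int_0^\infty\Phi(ry)\,r^n\,dr\,d\kappa(y).\tag{2}
$$
Taking $\Phi(z)=e^{-\varepsilon|z|}$ and keeping only $r\le1$ gives
$$
\int_{\partial K}e^{-\varepsilon|y|}\,d\kappa(y)<\infty\qquad(\varepsilon>0).\tag{3}
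$$
Since $\langle y,N(y)\rangle=h_K(N(y))$, (1) and (3) show that $\int h_K\,d\sigma_K<\infty$. As $h_K$ has a positive lower bound on $S^n$, the measure $\sigma_K$ is finite.

## 3. Two lemmas

**Lemma 1** (variation). *Let $K\in\mathcal K$ with $0\in\operatorname{int}K$, let $G\in C(S^n)$, and let $\lambda\in\mathbb R$. For small $|s|$, the set*
$$
K_s=\{z:\ \langle z,u\rangle\le(1+s\lambda)h_K(u)+sG(u)\ \text{ for all }u\in S^n\}
$$
*belongs to $\mathcal K$, and*
$$
\frac{d}{ds}\Big|_{s=0}\log V(K_s)=\int(\lambda h_K+G)\,d\sigma_K .
$$

*Proof.* Put $g(w)=\lambda+G(w)$ on $K^\circ$ and $A=\max_{K^\circ}|g|$. Assume $A|s|\le\frac12$. Since $K^\circ=\{ru:u\in S^n,\ 0\le r\le1/h_K(u)\}$, we have
$$
K_s=\{z:\ \langle z,w\rangle\le1+sg(w)\ \text{ for all }w\in K^\circ\}.
$$
Directions with $h_K(u)=\infty$ impose no constraint in either description. It follows that
$$
(1-A|s|)K\subset K_s\subset(1+A|s|)K.
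$$
Thus $K_s\in\mathcal K$, and both $K$ and $K_s$ contain the cone $\{p=0\}$. For $y\in\partial K$, let $\rho_s(y)=\max\{r:ry\in K_s\}$. Then $|\rho_s(y)-1|\le A|s|$, and (2) gives
$$
\frac{V(K_s)-V(K)}s=\int_{\partial K}\left(\frac1s\int_1^{\rho_s(y)}r^ne^{-r\,t(y)}\,dr\right)d\kappa(y).\tag{4}
$$
By (1), the expression in parentheses is bounded in absolute value by a constant times $e^{-a|y|/2}$. This bound is $\kappa$-integrable by (3).

Fix a regular point $y$. Since $K^\circ$ is compact, some constraint is tight at the boundary point $\rho_s(y)y$ of $K_s$. That is,
$$
\rho_s(y)\langle y,w_s\rangle=1+sg(w_s)\quad\text{for some }w_s\in K^\circ .
$$
Hence $\langle y,w_s\rangle\to1$ as $s\to0$. The maximizer $w(y)$ is unique, so $w_s\to w(y)$. Moreover, $\langle y,w_s\rangle\le1=\langle y,w(y)\rangle$, and therefore
$$
1+sg(w_s)\le\rho_s(y)\le1+sg(w(y)).
$$
So $(\rho_s(y)-1)/s\to g(w(y))$ as $s\to0$ from either side. By dominated convergence, (4) tends to
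$$
\int_{\partial K}g(w(y))\,e^{-t(y)}\,d\kappa(y)
=\int_{\partial K}\big(\lambda h_K(N)+G(N)\big)e^{-t}\,d\mathcal H^n .
$$
Dividing by $V(K)$ finishes the proof. ∎

The second lemma is classical. It follows from the Prékopa–Leindler inequality and its equality case [D]. For completeness we derive it from (T1), by the slicing method of Kneser and Süss (see [S1, §7.1]).

**Lemma 2.** *For $K,L\in\mathcal K$ and $0<s<1$,*
$$
V((1-s)K+sL)\ge V(K)^{1-s}V(L)^s .
$$
*If equality holds for $s=\frac12$, then $K$ and $L$ are translates.*

*Proof.* For $\tau$ in the open interval $I=t(\operatorname{int}K)$, the section $K^\tau=\{x:(x,\tau)\in K\}$ is a convex body whose volume is continuous in $\tau$. Define $\alpha:(0,1)\to I$ by $V(K\cap\{t\le\alpha(q)\})=qV(K)$. This is an increasing $C^1$ bijection, and
$$
|K^\alpha|\,e^{-\alpha}\alpha'=V(K).
$$
Define $\beta$ in the same way for $L$. Put $P=(1-s)K+sL$ and $\gamma=(1-s)\alpha+s\beta$. Then $P^\gamma\supset(1-s)K^\alpha+sL^\beta$. By (T1) and the arithmetic–geometric mean inequality,
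$$
|P^\gamma|\,e^{-\gamma}\gamma'\ge\big(|K^\alpha|e^{-\alpha}\alpha'\big)^{1-s}\big(|L^\beta|e^{-\beta}\beta'\big)^s=V(K)^{1-s}V(L)^s.\tag{5}
$$
Integrating over $(0,1)$ proves the inequality.

Suppose equality holds for $s=\frac12$. By continuity, (5) is then an equality everywhere, so $\alpha'=\beta'$. After translating $L$ vertically, we may assume $\alpha=\beta$. Equality in (5) also gives, for every $\tau\in I$,
$$
L^\tau=K^\tau+v(\tau)\ \text{ for some }v(\tau)\in\mathbb R^n,\qquad K^\tau+L^\tau=2P^\tau .
$$

It remains to show that $v$ is constant. Fix $\theta\in S^{n-1}$. The functions $k(\tau)=h_{K^\tau}(\theta)$ and $l(\tau)=h_{L^\tau}(\theta)$ are concave on $I$, hence locally Lipschitz. Since $K^{\tau+\delta}+L^{\tau-\delta}\subset2P^\tau$, the function $\delta\mapsto k(\tau+\delta)+l(\tau-\delta)$ is maximal at $\delta=0$. So $k'=l'$ almost everywhere, and $l-k=\langle v,\theta\rangle$ is constant. As $\theta$ was arbitrary, $v$ is constant. Taking closures gives $L=K+(v,0)$. ∎

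## 4. Proof of Theorem B

For a finite measure $m$ on $S^n$ with $\int u\,dm=-\mathbf e$, define
$$
F_m(L)=\int h_L\,dm-\log V(L)\in(-\infty,\infty],\qquad L\in\mathcal K .
$$
Translating $L$ by $v$ adds $-t(v)$ to both $\int h_L\,dm$ and $\log V(L)$. So $F_m$ is translation invariant.

### Necessity

**Proposition 3.** *For every $K\in\mathcal K$, the measure $\sigma_K$ is admissible, and $K$ minimizes $F_{\sigma_K}$ with a finite value.*

*Proof.* Assume first that $0\in\operatorname{int}K$. We saw in Section 2 that $\sigma_K$ and $\int h_K\,d\sigma_K$ are finite. Apply Lemma 1 with $\lambda=0$ and $G=\langle v,\cdot\rangle$. Then $K_s=K+sv$, so
$$
\int\langle v,u\rangle\,d\sigma_K(u)=-t(v)\qquad\text{for all }v.
$$
Thus $\int u\,d\sigma_K=-\mathbf e$. In particular $F_{\sigma_K}$ is translation invariant, so the assumption $0\in\operatorname{int}K$ loses no generality.

Next let $L\in\mathcal K$ be compact, and apply Lemma 1 with $\lambda=-1$ and $G=h_L$. For small $s>0$ we have $K_s=(1-s)K+sL$, so Lemma 2 gives
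$$
\int h_L\,d\sigma_K-\int h_K\,d\sigma_K\ge\log V(L)-\log V(K).
$$
For general $L\in\mathcal K$, apply this to $L\cap RB$, use $h_{L\cap RB}\le h_L$, and let $R\to\infty$. Hence $K$ minimizes $F_{\sigma_K}$.

Finally, suppose $\sigma_K$ is concentrated on $v^\perp$ with $v\ne0$. For $L_R=B+[-Rv,Rv]$, the integral $\int h_{L_R}\,d\sigma_K$ does not depend on $R$, while $V(L_R)\to\infty$. Then $F_{\sigma_K}$ is unbounded below, a contradiction. ∎

### Uniqueness

Suppose $\sigma_K=\sigma_L=m$. By Proposition 3, both $K$ and $L$ minimize $F_m$. So $P=\frac12(K+L)$ satisfies $F_m(P)\ge\frac12(F_m(K)+F_m(L))$. Since $h_P=\frac12(h_K+h_L)$, this says that $V(P)\le\sqrt{V(K)V(L)}$. By Lemma 2, $K$ and $L$ are translates.

### Existence

Let $m$ be admissible. Then
$$
c(m):=\min_{|v|=1}\int|\langle v,u\rangle|\,dm(u)>0 .
$$
For $c>0$, let $C_c$ be the cone $\{(x,t):c|x|\le2t\}$. It belongs to $\mathcal K$.

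**Lemma 4.** *Every $L\in\mathcal K$ with $F_m(L)<\infty$ has a translate $L'\subset C_{c(m)}$ with $\int h_{L'}\,dm=0$. In particular, $V(L')=e^{-F_m(L)}$.*

*Proof.* Translate vertically so that $\int h_{L'}\,dm=0$. Then translate horizontally so that a lowest point $z_0$, which exists by (1), lies on the $t$-axis. For $z=(x,t)\in L'$,
$$
2h_{L'}(u)\ge2\max\{\langle z,u\rangle,\langle z_0,u\rangle\}=\langle z+z_0,u\rangle+|\langle z-z_0,u\rangle| .
$$
Integrating against $m$ gives $c(m)|x|\le c(m)|z-z_0|\le t+t(z_0)\le2t$. ∎

Since $F_m(B)<\infty$, we may take a minimizing sequence $K_j$ for $F_m$, positioned as in Lemma 4. By (S), we may assume
$$
K_j\to K\in\mathcal K,\qquad V(K)\ge e^{-\inf F_m}.
$$
Every point of $K$ is a limit of points of $K_j$. So $h_K\le\liminf h_{K_j}$, and the $h_{K_j}$ are uniformly bounded below on $S^n$. Fatou's lemma gives $\int h_K\,dm\le0$. Hence $K$ minimizes $F_m$.

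Translate $K$ so that $0\in\operatorname{int}K$. Let $G\in C(S^n)$, and let $K_s$ be as in Lemma 1 with $\lambda=0$. Since $h_{K_s}\le h_K+sG$,
$$
0\le F_m(K_s)-F_m(K)\le s\int G\,dm-\log\frac{V(K_s)}{V(K)}
=s\left(\int G\,dm-\int G\,d\sigma_K\right)+o(s).
$$
This holds for both signs of $s$, so $\int G\,dm=\int G\,d\sigma_K$. As $G$ was arbitrary, $\sigma_K=m$.

### Epigraphs

Suppose $\sigma_K$ is concentrated on $S^n_-$. The set $K'=K+\mathbb R_+\mathbf e$ belongs to $\mathcal K$, and $h_{K'}=h_K$ on $S^n_-$. Proposition 3 therefore gives $V(K')\le V(K)$. Since $K\subset K'$ are closed convex sets with interior points, $K=K'$. So $K$ is the epigraph of the lower semicontinuous convex function $\phi(x)=\inf\{t:(x,t)\in K\}$, which is bounded below by (1). This proves Theorem B. ∎

## 5. Proof of Theorem A

Given Borel measures $\mu$ on $\mathbb R^n$ and $\nu$ on $S^{n-1}$, define a measure $[\mu,\nu]$ on $S^n_-$ by
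$$
\int G\,d[\mu,\nu]=\int_{\mathbb R^n}G(x,-1)\,d\mu(x)+\int_{S^{n-1}}G(\theta,0)\,d\nu(\theta)\tag{6}
$$
for nonnegative, 1-homogeneous Borel functions $G$. In other words, $\nu$ is placed on the equator, and $\sqrt{1+|x|^2}\,d\mu(x)$ is carried to the open lower hemisphere by the bijection $x\mapsto(x,-1)/\sqrt{1+|x|^2}$.

Thus $[\mu,\nu]$ determines the pair $(\mu,\nu)$. It is finite exactly when $\mu$ and $\nu$ are finite and $\mu$ has a finite first moment. In that case, with $M=\mu(\mathbb R^n)$,
$$
\int u\,d[\mu,\nu](u)=\Big(\int x\,d\mu+\int\theta\,d\nu,\ -M\Big).
$$
If this vector is $-M\mathbf e\ne0$, then any linear hyperplane carrying $[\mu,\nu]$ contains $\mathbf e$, so it has the form $H\times\mathbb R$. Such a hyperplane carries $[\mu,\nu]$ exactly when $H$ carries both $\mu$ and $\nu$. Therefore
$$
\text{conditions 1–3 hold}\iff M>0\ \text{ and }\ [\mu,\nu]/M\text{ is admissible}.\tag{7}
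$$

Now let $K=\operatorname{epi}\phi$ and $f=e^{-\phi}$, with $\phi$ convex and lower semicontinuous. Then $V(K)=\int f$, so $K\in\mathcal K$ exactly when $f\in\mathrm{LC}_n$. In that case $\partial K$ is the disjoint union of two pieces.

- On the graph of $\phi$ over $\operatorname{int}D$, we have $N\,d\mathcal H^n=(\nabla\phi,-1)\,dx$.
- On the wall $\{(x,t):x\in\partial D,\ t\ge\phi(x)\}$, we have $N=(N_D,0)$ almost everywhere and $d\mathcal H^n=d\mathcal H^{n-1}\,dt$.

Since $\int_{\phi(x)}^\infty e^{-t}\,dt=f(x)$, it follows that
$$
\int_{\partial K}G(N)e^{-t}\,d\mathcal H^n=\int_{\operatorname{int}D} G(\nabla\phi,-1)\,f\,dx+\int_{\partial D}G(N_D,0)\,f\,d\mathcal H^{n-1}.
$$
That is,
$$
[\mu_f,\nu_f]=V(K)\,\sigma_K,\qquad\mu_f(\mathbb R^n)=V(K).\tag{8}
$$

*Necessity* follows from (7), (8) and the admissibility of $\sigma_K$.

For *existence*, (7) and Theorem B give an epigraph $K\in\mathcal K$ with $\sigma_K=[\mu,\nu]/M$. Translate it vertically so that $V(K)=M$. By (8), the corresponding $f$ satisfies $(\mu_f,\nu_f)=(\mu,\nu)$.

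For *uniqueness*, (8) shows that the epigraphs of two solutions have the same $\sigma$ and the same $V$. By Theorem B they differ by a translation $v$, and equality of $V$ forces $t(v)=0$. ∎

## 6. Supplement: continuity in both directions

For functions in $\mathrm{LC}_n$, write $f_j\to f$ if $\operatorname{epi}\phi_j\to\operatorname{epi}\phi$. This is epi-convergence of $\phi_j$ to $\phi$.

Following [FR], call a continuous function $\xi:\mathbb R^n\to\mathbb R$ *cosmically continuous* if $\xi(r\theta)/r$ converges as $r\to\infty$, uniformly in $\theta\in S^{n-1}$, to a finite limit $\bar\xi(\theta)$. Say that $(\mu_j,\nu_j)\to(\mu,\nu)$ *cosmically* if, for all such $\xi$,
$$
\int\xi\,d\mu_j+\int\bar\xi\,d\nu_j\to\int\xi\,d\mu+\int\bar\xi\,d\nu .
$$

**Theorem C** ([FR, Theorems 1.9 and 1.10]). *Let $f_j,f\in\mathrm{LC}_n$. If $f_j\to f$, then $(\mu_{f_j},\nu_{f_j})\to(\mu_f,\nu_f)$ cosmically. Conversely, this cosmic convergence implies that suitable translates of $f_j$ converge to $f$.*

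The proof in [FR] uses a curvilinear radial function, Clarke's implicit function theorem and a functional isoperimetric inequality. We use Proposition 3 and the following identity instead.

**Lemma 5.** *Let $K\in\mathcal K$ have $0\in\operatorname{int}K$ and gauge $p$. For $G\in C(S^n)$,*
$$
V(K)\int G\,d\sigma_K=\int_KG(\nabla p(z))\,\big(n+1-t(z)\big)\,e^{-t(z)}\,dz.\tag{9}
$$

*Proof.* The right side converges absolutely by (1), since $\nabla p$ is bounded. On $\{p=0\}$ the function $p$ is minimal, so $\nabla p=0$ almost everywhere there. For regular $y\in\partial K$ and $r>0$, uniqueness of the maximizer gives $\nabla p(ry)=w(y)$. Now apply (2) together with
$$
\int_0^1r^n(n+1-rt)\,e^{-rt}\,dr=\big[r^{n+1}e^{-rt}\big]_{r=0}^{r=1}=e^{-t}.
$$
The right side of (9) becomes $\int_{\partial K}G(w(y))e^{-t(y)}\,d\kappa(y)$, which equals the left side. ∎

We need three more textbook facts.

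- Convergence of nonempty closed sets is equivalent to pointwise convergence of their distance functions [RW, Corollary 4.7]. In particular, it can be tested on subsequences.
- If convex sets $K_j$ converge to $K$, then each compact subset of $\operatorname{int}K$ lies in $K_j$ for large $j$ [RW, Proposition 4.15].
- If finite convex functions converge pointwise to a finite function, then they converge locally uniformly, and their gradients converge almost everywhere [Ro, Theorems 10.8 and 24.5].

Put $\operatorname{bar}K=V(K)^{-1}\int_Kz\,e^{-t(z)}\,dz$, so that $\operatorname{bar}(K+v)=\operatorname{bar}K+v$.

**Proposition 6.** *Let $K_j,K\in\mathcal K$.*

*(a) If $K_j\to K$, then $V(K_j)\to V(K)$, $\operatorname{bar}K_j\to\operatorname{bar}K$, and $\sigma_{K_j}\to\sigma_K$ weakly.*

*(b) If $\sigma_{K_j}\to\sigma_K$ weakly, then $K_j-\operatorname{bar}K_j\to K-\operatorname{bar}K$.*

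*Proof.* (a) After a common translation, $\delta B\subset\operatorname{int}K$ for some $\delta>0$. For large $j$ we then have $\delta B\subset K_j$, so the gauges $p_j$ satisfy $|\nabla p_j|\le1/\delta$.

Points of $\operatorname{int}K$ eventually lie in $K_j$, and points outside $K$ eventually lie outside $K_j$. So $\mathbf 1_{K_j}\to\mathbf 1_K$ almost everywhere and $p_j\to p$ pointwise. Hence $p_j\to p$ uniformly on $S^n$, and $\nabla p_j\to\nabla p$ almost everywhere.

By homogeneity, (1) gives $t(z)\ge a|z|-b\,p(z)$ for all $z$. For large $j$ we have $p(z)\le p_j(z)+\frac a{2b}|z|$ for all $z$, so
$$
t(z)\ge\tfrac a2|z|-b\qquad(z\in K_j).
$$
All three claims now follow by dominated convergence, using (9) for the last one.

(b) Put $m_j=\sigma_{K_j}$. The masses of $m_j$ are bounded, so the functions $v\mapsto\int|\langle v,u\rangle|\,dm_j(u)$ are uniformly Lipschitz. They converge pointwise, so $c(m_j)\to c(\sigma_K)>0$, and $c=\inf_jc(m_j)$ is positive. By Proposition 3,
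$$
F_{m_j}(K_j)\le F_{m_j}(B)=m_j(S^n)-\log V(B),
$$
and the right side is bounded. Lemma 4 therefore gives translates $K_j'\subset C_c$ of $K_j$ with $\inf_jV(K_j')>0$.

By (S), every subsequence of $(K_j')$ has a further subsequence converging to some $L\in\mathcal K$. By (a), $\sigma_L=\sigma_K$, so $L$ is a translate of $K$. Along this further subsequence,
$$
K_j-\operatorname{bar}K_j=K_j'-\operatorname{bar}K_j'\ \to\ L-\operatorname{bar}L=K-\operatorname{bar}K .
$$
The limit does not depend on the subsequence, so the whole sequence converges. ∎

*Proof of Theorem C.* We first check that the formulas $\xi=G(\cdot,-1)$ and $\bar\xi=G(\cdot,0)$ identify cosmically continuous functions $\xi$ with functions $G\in C(S^n_-)$. We have
$$
\xi(r\theta)/r=G(\theta,-1/r).
$$
So uniform continuity of $G$ on compact sets makes $\xi$ cosmically continuous. Conversely, suppose $\xi$ is cosmically continuous. Then the homogeneous function $G$ is continuous on $\{t<0\}$, and $G(\theta,-\tau)\to G(\theta,0)$ uniformly as $\tau\downarrow0$. Hence $G$ is continuous on $S^n_-$.

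By (6) and (8), cosmic convergence therefore means that $V(K_j)\sigma_{K_j}\to V(K)\sigma_K$ weakly, where $K_j$ and $K$ are the epigraphs. The first assertion now follows from Proposition 6(a).

For the converse, taking $\xi=1$ gives $V(K_j)\to V(K)$, and hence $\sigma_{K_j}\to\sigma_K$. By Proposition 6(b), $K_j+v_j\to K$ for some vectors $v_j$. By Proposition 6(a), $e^{-t(v_j)}V(K_j)\to V(K)$, so $t(v_j)\to0$. We may therefore replace each $v_j$ by its horizontal part. ∎
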